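\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Rosenthal-type inequalities without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sharp Rosenthal-type inequalities of Chasapis, Eskenazis and Tkocz from mixtures of a symmetric distribution to signed mixtures of an arbitrary centred one. We also find the exact Rosenthal bound for general independent centred random variables for every $p>2$, settling the cases $3<p<4$ and $4<p<5$ left open by Pinelis.
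\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and write $\|Y\|_p=(\E|Y|^p)^{1/p}$. Rosenthal \cite{R} proved that independent centred random variables $X_1,\dots,X_n$ in $L_p$ satisfy
\begin{equation}\label{eq:ros}
\Big\|\sum_{j=1}^n X_j\Big\|_p\le C_p\max\Big\{\Big(\sum_{j=1}^n\|X_j\|_2^2\Big)^{1/2},\Big(\sum_{j=1}^n\|X_j\|_p^p\Big)^{1/p}\Big\}
\end{equation}
with $C_p$ depending on $p$ alone. The best constant grows like $p/\log p$, by a result of Johnson, Schechtman and Zinn \cite{JSZ}. Computing it amounts to the case $A=B=1$ of the extremal problem
\begin{equation}\label{eq:ext}
\sup\Big\{\E\Big|\sum_{j=1}^nX_j\Big|^p:\ n\ge1,\ \sum_{j=1}^n\|X_j\|_2^2\le A^2,\ \sum_{j=1}^n\|X_j\|_p^p\le B^p\Big\}.
\end{equation}

For symmetric summands, \eqref{eq:ext} was solved by Utev \cite{U} when $p\ge4$. The range $2<p<4$ is due to Ibragimov and Sharakhmetov \cite{IS1} and to Figiel, Hitczenko, Johnson, Schechtman and Zinn \cite{FHJSZ}. The main theorem of Chasapis, Eskenazis and Tkocz \cite[Theorem~1]{CET} refines these results by solving \eqref{eq:ext} among the mixtures of any given symmetric random variable.

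Less is known without symmetry. For even $p$, the supremum over all centred summands is a moment of a centred Poisson variable (see \cite{BU,IS2}). The conjecture that this variable gives the best constant for all $p\ge4$ is recorded in \cite{NO}. Pinelis \cite{P} proved the Poisson formula for $p\ge5$ and, using work of Tyurin \cite{T}, solved the problem for $2<p\le3$. He left open the intervals $(3,4)$ and $(4,5)$ and predicted that the neighbouring formulas persist there.

In this paper we drop the symmetry assumption in the problem studied in \cite{CET}, and we solve \eqref{eq:ext} for general centred summands for all $p>2$. As in \cite{U,CET}, we pass to compound Poisson laws, and as in \cite{P}, we vary their L\'evy measure. There are two new ingredients. The first is a differential inequality which shows, for every $p>4$, that an extremal mixing measure has at most one atom of each sign. The second is a skewness property of the Poisson distribution, which allows the two atoms to be merged when $4<p<5$.

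\section{Results}

Throughout, $A,B>0$ are fixed, $Z$ is a standard Gaussian random variable and $\xi_\lambda$ is Poisson with parameter $\lambda$. Distinct random variables in one expression are independent.

\subsection{General mixtures}

Let $V\in L_p$ be centred and not almost surely $0$. As in \cite{CET}, a \emph{$V$-mixture} is a variable distributed as $RV$, with $R\ge0$ independent of $V$. If $R$ is allowed to be real, we speak of a \emph{signed $V$-mixture}. The two notions agree for symmetric $V$. Let $\cE_V$ and $\cE_V^\pm$ be the values of \eqref{eq:ext} over independent $V$-mixtures and signed $V$-mixtures, respectively. Put
\[
a=\frac{A^2}{\|V\|_2^2},\qquad b=\frac{B^p}{\|V\|_p^p},\qquad S_\lambda=\sum_{j=1}^{\xi_\lambda}V_j,
\]
where the $V_j$ are i.i.d.\ copies of $V$. A prime denotes an independent copy.

\begin{theorem}\label{thm:mix}
Let $V$ be as above.
\begin{enumerate}[\rm(i)]
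\item If $2<p\le4$, then $\cE_V=\cE_V^\pm=B^p+\|Z\|_p^pA^p$.
\item If $p>4$, then
\[
\cE_V^\pm=\sup\big\{\E|c_1S_{\lambda_1}-c_2S'_{\lambda_2}|^p:\ c_i,\lambda_i\ge0,\ c_1^2\lambda_1+c_2^2\lambda_2=a,\ c_1^p\lambda_1+c_2^p\lambda_2=b\big\}.
\]
\item If $p\ge5$, then
\[
\cE_V=\sup\big\{\E\big|\sigma\|V\|_2Z+cS_\lambda\big|^p:\ \sigma,c,\lambda\ge0,\ \sigma^2+c^2\lambda\le a,\ c^p\lambda\le b\big\}.
\]
\item Suppose that $p>4$ and $V$ is symmetric, or that $p\ge5$ and
\begin{equation}\label{eq:skew}
\E(V-x)_+^2\ge\E(-V-x)_+^2\qquad\text{for all }x\ge0.
\end{equation}
Then $\cE_V=\cE_V^\pm=c^p\,\E|S_\lambda|^p$, where $c,\lambda>0$ solve $c^2\lambda=a$ and $c^p\lambda=b$.
\end{enumerate}
\end{theorem}

For symmetric $V$, parts (i) and (iv) give \cite[Theorem~1]{CET}, without the hypothesis $V\in L_{p+\delta}$ made there for $p<4$. Every centred two-point variable satisfies \eqref{eq:skew}, possibly after a change of sign. For general $V$, the formula in (iv) is false under either definition of a mixture: neither the second summand in (ii) nor the Gaussian summand in (iii) can be omitted (Remarks \ref{rem:two} and \ref{rem:gauss}).

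\subsection{Centred random variables}

Let $\cE$ be the value of \eqref{eq:ext} over all independent centred random variables, so that $\cE_V\le\cE_V^\pm\le\cE$. Here there is a closed formula for every $p$.

\begin{theorem}\label{thm:cent}
With $\lambda=(A/B)^{\frac{2p}{p-2}}$, we have
\[
\cE=\begin{cases}B^p+\|Z\|_p^pA^p,&2<p\le4,\\[2pt]
(B^p/A^2)^{\frac p{p-2}}\,\E|\xi_\lambda-\lambda|^p,&p\ge4.\end{cases}
\]
\end{theorem}

The new cases are $3<p<4$ and $4<p<5$. The argument also reproves the case $p\ge5$, while for $p\le3$ we quote the upper bound from \cite{P}. Setting $A=B=1$ gives the following.

\begin{corollary}
The best constant in \eqref{eq:ros} for independent centred random variables is $(1+\|Z\|_p^p)^{1/p}$ for $2<p\le4$ and $\|\xi_1-1\|_p$ for $p\ge4$.
\end{corollary}

Outside the interval $(4,5)$, we obtain the same bound for vectors, and in particular for complex variables with no rotational invariance (compare \cite[Corollary~4]{CET}).

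\begin{theorem}\label{thm:hilb}
Let $2<p\le4$ or $p\ge5$. If $X_1,\dots,X_n$ are independent centred random vectors in a separable Hilbert space with $\sum\E\|X_j\|^2\le A^2$ and $\sum\E\|X_j\|^p\le B^p$, then $\E\|\sum X_j\|^p\le\cE$.
\end{theorem}

\section{Proof of Theorem \ref{thm:mix}}

We rely on two known bounds. In both, $X_1,\dots,X_n\in L_p$ are independent and centred.

\begin{theorem}[Utev {\cite[Theorem~4]{U}}; see {\cite[Theorem~A]{P}}]\label{thm:utev}
If $p\ge3$ and $T$ has characteristic function $\exp\sum_j(\E e^{itX_j}-1)$, then $\E|\sum X_j|^p\le\E|T|^p$.
\end{theorem}

\begin{theorem}[Pinelis {\cite[Theorem~1.5]{P}}]\label{thm:pin}
If $2<p\le3$, then
\[
\E\Big|\sum X_j\Big|^p\le\sum\E|X_j|^p+\|Z\|_p^p\Big(\sum\E X_j^2\Big)^{p/2}.
\]
\end{theorem}

\subsection{Poissonisation and the case $2<p\le4$}

To treat Theorems \ref{thm:mix} and \ref{thm:cent} together, let $J$ be either $V$ or the constant $1$, and set $a=A^2/\|J\|_2^2$ and $b=B^p/\|J\|_p^p$. Call a finite nonnegative measure $\eta$ on $\R^*=\R\setminus\{0\}$ \emph{admissible} if
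\begin{equation}\label{eq:adm}
\int u^2\,\dd\eta(u)\le a,\qquad\int|u|^p\,\dd\eta(u)\le b.
\end{equation}
Let $T_\eta$ be the centred compound Poisson variable with
\[
\E e^{itT_\eta}=\exp\int\E\big(e^{ituJ}-1-ituJ\big)\,\dd\eta(u).
\]
Thus $T_{\lambda\delta_c}$ is $cS_\lambda$ if $J=V$, and $c(\xi_\lambda-\lambda)$ if $J=1$. For $\Omega\subseteq\R^*$, let $Q_J(\Omega)$ be the supremum of $\E|T_\eta|^p$ over admissible $\eta$ concentrated on $\Omega$. The next lemma adapts \cite[Lemma~10]{CET}.

\begin{lemma}\label{lm:pois}
For $p>2$ we have
\[
\cE\ge Q_1(\R^*),\qquad\cE_V^\pm\ge Q_V(\R^*),\qquad\cE_V\ge Q_V((0,\infty)),
\]
even if \eqref{eq:ext} is restricted to i.i.d.\ summands. For $p\ge3$, all three are equalities.
\end{lemma}

\begin{proof}
Let $\eta$ be admissible and $n\ge\eta(\R^*)$. Let $R$ have law $\eta/n$ on $\R^*$, with the remaining mass at $0$, and let $X_1,\dots,X_n$ be i.i.d.\ copies of $RJ-\E RJ$. When $J=V$, these are mixtures of the required kind. As $\E RJ=O(1/n)$, we have $n\|X_1\|_s^s\to\|J\|_s^s\int|u|^s\dd\eta$ for $s=2,p$. Hence, for fixed $\rho\in(0,1)$ and large $n$, the $\rho X_j$ meet the constraints in \eqref{eq:ext}. Characteristic functions show that $\sum X_j\to T_\eta$ in law. Apply Fatou's lemma and let $\rho\to1$.

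Conversely, given centred summands $X_j=R_jJ_j$ as in \eqref{eq:ext}, let $\eta$ be the sum of the laws of the $R_j$, restricted to $\R^*$. It is admissible, and $T_\eta$ is the variable $T$ of Theorem \ref{thm:utev}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mix} and \ref{thm:cent} for $2<p\le4$]
It suffices to show that
\begin{equation}\label{eq:sandwich}
\cE\le B^p+\|Z\|_p^pA^p\le Q_V((0,\infty)).
\end{equation}
For $p\le3$, the first inequality is Theorem \ref{thm:pin}. For $p>3$, take $J=1$ and an admissible $\eta$, and put $s^2=\int u^2\dd\eta$. By Lemma \ref{lm:pois}, we need only prove
\begin{equation}\label{eq:34}
\E|T_\eta|^p\le\E|sZ|^p+\int|u|^p\,\dd\eta.
\end{equation}
This is an identity for $p=4$, which also shows that the two formulas in Theorem \ref{thm:cent} agree there. For $p<4$ we use the classical representation (see \cite{vB,H})
\[
|x|^p=\kappa_p\int_0^\infty\omega(tx)\,t^{-p-1}\dd t,\qquad\omega(x)=\cos x-1+\tfrac12x^2\ge0,\quad\kappa_p>0.
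\]
Let $\psi(t)=\int(1-\cos tu)\,\dd\eta(u)$, so that $0\le\psi(t)\le s^2t^2/2$. Then
\[
\E\cos tT_\eta\le e^{-\psi(t)}\le e^{-s^2t^2/2}+\tfrac12s^2t^2-\psi(t).
\]
This says that $\E\omega(tT_\eta)\le\E\omega(tsZ)+\int\omega(tu)\,\dd\eta(u)$, and integration in $t$ gives \eqref{eq:34}.

The second inequality in \eqref{eq:sandwich} comes from a Poisson version of the two-scale example in \cite{FHJSZ,CET}. Take $J=V$, $0<a'<a$ and $0<b'<b$. The measure $\eta=a'u^{-2}\delta_u+t\delta_v$, with $t=b'v^{-p}$, is admissible for all small $u>0$ and large $v$. Put $Y=uS_{a'/u^2}$. Keeping only the events that the atom $v$ produces no jump or one jump, we get
\[
\E|T_\eta|^p\ge e^{-t}\big(\E|Y|^p+t\,\E|Y+vV|^p\big)\xrightarrow[v\to\infty]{}\E|Y|^p+b'\|V\|_p^p.
\]
As $u\to0$, $Y$ tends in law to $\sqrt{a'}\|V\|_2Z$. Use Fatou's lemma, and let $a'\to a$ and $b'\to b$.
\end{proof}

\begin{remark}
By Lemma \ref{lm:pois} and \eqref{eq:sandwich}, restricting to i.i.d.\ summands changes none of $\cE_V$, $\cE_V^\pm$, $\cE$, for any $p>2$. This answers the question in \cite[Remark~11]{CET}.
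\end{remark}

\subsection{Extremal measures for $p>4$}

Let $p>4$ and $q=p-2$. For $M$ with $M^q>\max\{a/b,b/a\}$, set
\[
\Omega_M^+=[1/M,M],\qquad\Omega_M=\Omega_M^+\cup(-\Omega_M^+).
\]
Restricting $\eta$ to these sets and using Fatou's lemma, we see that as $M\to\infty$,
\begin{equation}\label{eq:limit}
Q_J(\Omega_M)\uparrow Q_J(\R^*),\qquad Q_J(\Omega_M^+)\uparrow Q_J((0,\infty)).
\end{equation}
Define the law of a random variable $W$ by
\[
\E g(W)=\frac2{\E J^2}\int_0^1(1-s)\,\E\big[J^2g(sJ)\big]\,\dd s.
\]
Then $W\in L_q$ and $W\ne0$ almost surely. The first variation in the next lemma is the one introduced in \cite{P}; in this setting it has a short direct proof.

\begin{lemma}\label{lm:var}
Let $\Omega$ be $\Omega_M$ or $\Omega_M^+$. The supremum $Q_J(\Omega)$ is attained. For any maximiser $\eta$, put $Y=T_\eta$ and $D(u)=\E|Y+uW|^q$. There are $\alpha,\beta\ge0$ such that
\[
P(u)=\alpha+\beta|u|^q-D(u)
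\]
is nonnegative on $\Omega$ and vanishes on the support of $\eta$. The first constraint in \eqref{eq:adm} is an equality if $\alpha>0$, and the second is an equality if $\beta>0$.
\end{lemma}

\begin{proof}
Admissible measures on $\Omega$ have mass at most $aM^2$, so they form a weakly compact convex set. With $m(\eta)=\E J\int u\,\dd\eta$ and i.i.d.\ copies $J_j$ of $J$,
\[
\E|T_\eta|^p=e^{-\eta(\Omega)}\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}\E\Big|\sum_{j=1}^nu_jJ_j-m(\eta)\Big|^p\dd\eta^{\otimes n}(u).
\]
The $n$th term is weakly continuous in $\eta$. Both it and its derivative along a segment of admissible measures are $O(C^n/n!)$, uniformly, for some $C$. So the maximum is attained and we may differentiate termwise. The derivative at $\eta$ in the direction $\eta'-\eta$ is $\int\Phi\,\dd(\eta'-\eta)$, where
\[
\Phi(u)=\E\big[|Y+uJ|^p-|Y|^p-puJ\,Y|Y|^{p-2}\big].
\]
The three terms come from $\eta^{\otimes n}$, $e^{-\eta(\Omega)}$ and $m(\eta)$, respectively. Taylor's formula gives $\Phi(u)=\binom p2\|J\|_2^2\,u^2D(u)$.

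A maximiser $\eta$ therefore also maximises the linear functional $\eta'\mapsto\int u^2D\,\dd\eta'$ subject to \eqref{eq:adm}. The zero measure satisfies both constraints strictly, so the Kuhn--Tucker theorem applies. It gives multipliers $\alpha,\beta\ge0$, each vanishing unless its constraint is an equality, such that $\eta$ minimises $\int u^2P\,\dd\eta'$ over all finite nonnegative $\eta'$ on $\Omega$. This forces $P\ge0$ on $\Omega$ and $\int u^2P\,\dd\eta=0$.
\end{proof}

Note that $Y$ is not almost surely $0$, as the maximum is positive, and that $D$ is $C^2$, as $q>2$. The following is the main step.

\begin{lemma}\label{lm:two}
Every maximiser for $Q_J(\Omega_M)$ has the form $\lambda_1\delta_{c_1}+\lambda_2\delta_{-c_2}$ with $c_i>0$ and $\lambda_i\ge0$, and it satisfies both constraints \eqref{eq:adm} with equality.
\end{lemma}

\begin{proof}
The strictly convex function $t^{q/2}$ lies above its tangent at $(y+v)^2$. Evaluating at $t=(y-v)^2$ gives
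\[
|y+v|^q-|y-v|^q\le2q\,yv\,|y+v|^{q-2},\qquad y,v\in\R,
\]
with strict inequality if $yv\ne0$. Let $\vartheta=u\frac{\dd}{\dd u}$. For $u\ne0$, it follows that
\[
\vartheta(q-\vartheta)D(u)=q(q-1)\,\E\big[uWY|Y+uW|^{q-2}\big]>\frac{q-1}2\big(D(u)-D(-u)\big).
\]
The operator $\vartheta(q-\vartheta)$ annihilates $1$ and $|u|^q$, and $D(u)-D(-u)=P(-u)-P(u)$. Hence, on $\Omega_M$,
\[
\Big(\vartheta-\frac q2\Big)^2P(u)>\Big(\frac{q^2}4-\frac{q-1}2\Big)P(u)+\frac{q-1}2P(-u)\ge0.
\]
Thus the two nonnegative functions $t\mapsto e^{-qt/2}P(\pm e^t)$ are strictly convex on $[-\log M,\log M]$. Each has at most one zero, which proves the first claim.

Since $D$ does not vanish identically on $\Omega_M$, the multipliers are not both zero. Suppose $\beta=0$. Then the strictly convex function $D$ attains its maximum over $\Omega_M$ at each atom of $\eta$, so $\eta$ is concentrated on $\{\pm M\}$. As $\alpha>0$, we get $\int|u|^p\dd\eta=M^qa>b$, a contradiction. If $\alpha=0$, argue in the same way with $D(u)/|u|^q=\E|Y/u+W|^q$, which is strictly convex in $1/u$. Now $\eta$ is concentrated on $\{\pm1/M\}$ and $\int u^2\dd\eta=M^qb>a$, again a contradiction. So $\alpha,\beta>0$.
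\end{proof}

Part (ii) of Theorem \ref{thm:mix} follows at once from Lemmas \ref{lm:pois} and \ref{lm:two} and \eqref{eq:limit}.

\begin{proof}[Proof of Theorem \ref{thm:mix}(iii)]
Apply Lemma \ref{lm:var} with $J=V$ and $\Omega=\Omega_M^+$. With $\phi(x)=x|x|^{q-2}$, we have
\[
\big(u^{-q}P(u)\big)'=qu^{-q-1}\big(h(u)-\alpha\big),\qquad h(u)=\E\big[Y\phi(Y+uW)\big].
\]
Since $\E Y=0$, we may subtract $\E[Y\phi(uW)]=0$ to get
\[
h(u)=(q-1)\,\E g(uW),\qquad g(x)=\int_0^1\E\big[Y^2|sY+x|^{p-4}\big]\,\dd s.
\]
The function $g$, and hence $h$, is strictly convex. This is clear for $p>5$. For $p=5$, the convex function $x\mapsto\int_0^1|sy+x|\,\dd s$ is strictly convex between $0$ and $-y$, and $Y$ is unbounded above and below because $V$ takes both signs.

Suppose $P$ has zeros $u_1<u_2$ in $(1/M,M]$. Then $h=\alpha$ at the interior minimum $u_1$ of $u^{-q}P$ and, by Rolle's theorem, at a point of $(u_1,u_2)$. So $h>\alpha$ on $[1/M,u_1)$, which gives $P(1/M)<0$, a contradiction. Consequently $\eta=\sigma^2M^2\delta_{1/M}+\lambda\delta_c$ for a triple $(\sigma,c,\lambda)$ as in (iii), and
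\[
Q_V(\Omega_M^+)=\E\big|M^{-1}S'_{\sigma^2M^2}+cS_\lambda\big|^p.
\]
Absolute moments of order $p$ converge in the central limit theorem for i.i.d.\ summands in $L_p$ (see \cite{vB}). So the $L_p$-Wasserstein distance between $S_t$ and $\sqrt t\|V\|_2Z$ is $o(\sqrt t)$ as $t\to\infty$; it is also locally bounded in $t$. Replacing $M^{-1}S'_{\sigma^2M^2}$ by $\sigma\|V\|_2Z$ therefore changes the $L_p$-norm by $o(1)$ as $M\to\infty$, uniformly in $\sigma^2\le a$. With \eqref{eq:limit} and Lemma \ref{lm:pois}, this gives the upper bound.

For the lower bound, fix a triple as in (iii) and $\rho\in(0,1)$. The measure $\rho(\sigma^2u^{-2}\delta_u+\lambda\delta_c)$, with the last atom omitted if $c=0$, is admissible for small $u>0$. Let $u\to0$ and then $\rho\to1$, using Fatou's lemma.
\end{proof}

\subsection{Merging the two atoms}

\begin{lemma}\label{lm:merge}
Let $p>4$. Suppose that
\begin{equation}\label{eq:refl}
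\E|X-Y|^p\le\E|X+Y|^p
\end{equation}
whenever $X=T_{\lambda_1\delta_{c_1}}$ and $Y=T_{\lambda_2\delta_{c_2}}$ are independent and $c_1,c_2>0$. Then
\[
Q_J(\R^*)=Q_J((0,\infty))=\E|T_{\lambda\delta_c}|^p,
\]
where $c,\lambda>0$ solve $c^2\lambda=a$ and $c^p\lambda=b$.
\end{lemma}

\begin{proof}
If $\lambda_1\delta_{c_1}+\lambda_2\delta_{-c_2}$ is a maximiser for $Q_J(\Omega_M)$, then by \eqref{eq:refl} so is $\lambda_1\delta_{c_1}+\lambda_2\delta_{c_2}$. By Lemma \ref{lm:two}, the latter has a single atom and gives equality in \eqref{eq:adm}, so it is $\lambda\delta_c$. Now use \eqref{eq:limit}.
\end{proof}

For $p\ge5$, we get \eqref{eq:refl} from standard properties of the third-order convex ordering. Let $\cS$ be the class of centred variables in $L_p$ satisfying \eqref{eq:skew}.

\begin{lemma}\label{lm:five}
Let $p\ge5$. The class $\cS$ is closed under positive scaling and independent sums. It contains $\xi_\lambda-\lambda$, and it contains $S_\lambda$ if $V\in\cS$. Independent $X,Y\in\cS$ satisfy \eqref{eq:refl}.
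\end{lemma}

\begin{proof}
Let $g=O(1+|t|^p)$ have a convex derivative. The derivative of $g(t)-g(-t)$ is even and convex, so for some nonnegative measure $\mu$ on $[0,\infty)$,
\[
g(t)-g(-t)=2g'(0)t+\int\big[(t-x)_+^2-(-t-x)_+^2\big]\,\dd\mu(x).
\]
Thus a centred $X\in L_p$ lies in $\cS$ if and only if $\E g(X)\ge\E g(-X)$ for all such $g$. Closure under scaling is clear, and closure under sums follows from
\[
\E g(X+Y)\ge\E g(-X+Y)\ge\E g(-X-Y).
\]
Conditioning on $\xi_\lambda$ gives the claim about $S_\lambda$. A centred Bernoulli variable with parameter $\e\le\frac12$ is in $\cS$, because $\e(1-\e-x)_+^2\ge(1-\e)(\e-x)_+^2$ for $x\ge0$. Passing from binomial to Poisson laws, we get $\xi_\lambda-\lambda\in\cS$.

Finally, let $f(t)=|t|^p$ and $F(x)=\E[f(x+Y)-f(x-Y)]$. As $p\ge5$, the function $f'''(x+\cdot)$ has a convex derivative, so $F'''\ge0$. Since $F$ is odd, $\E F(X)\ge\E F(-X)=-\E F(X)$. This is \eqref{eq:refl}.
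\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}(iv)]
The hypothesis of Lemma \ref{lm:merge} holds with equality when $V$ is symmetric, and by Lemma \ref{lm:five} in the other case. Conclude with Lemma \ref{lm:pois}.
\end{proof}

\begin{remark}\label{rem:two}
Two summands are needed in (ii). Let $6<p<8$, and let $V$ be bounded and not symmetric, with $\E V=\E V^3=0$. Take $c,\lambda$ as in (iv), and let $X,X'$ be copies of $cS_{\lambda/2}$, with characteristic function $\varphi$. The variables $X\pm X'$ have the same moments of orders $2$, $4$ and $6$. For some $\kappa_p>0$,
\[
|x|^p=\kappa_p\int_0^\infty\Big(\cos tx-\sum_{k=0}^3\frac{(-t^2x^2)^k}{(2k)!}\Big)\frac{\dd t}{t^{p+1}}.
\]
Hence $\E|X-X'|^p-\E|cS_\lambda|^p=2\kappa_p\int_0^\infty(\operatorname{Im}\varphi(t))^2t^{-p-1}\dd t>0$.
\end{remark}

\begin{remark}\label{rem:gauss}
The Gaussian summand is needed in (iii). Let $p=10$, $a=b=t$ and $v_k=\E V^k$. For $c\ge1$, take $\lambda=tc^{-10}$ and $\sigma^2=t(1-c^{-8})$; the candidate from (iv) is $c=1$. The cumulants of $\sigma\|V\|_2Z+cS_\lambda$ are $tv_2$ in order $2$ and $tc^{k-10}v_k$ in order $k\ge3$. So, as $t\to0$, its tenth moment is
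\[
tv_{10}+t^2\big[45v_2v_8\,c^{-2}+(120v_3v_7+210v_4v_6+126v_5^2)\,c^{-10}\big]+O(t^3).
\]
Some $c>1$ beats $c=1$ for small $t$, provided that
\[
9v_2v_8+120v_3v_7+210v_4v_6+126v_5^2<0.
\]
For $v_k=(-1)^k+8^{k-5}$, this expression is less than $4627-7441+2127<0$. Let $V$ be the centred version of a variable equal to $-1$ with probability $\e$, to $8$ with probability $8^{-5}\e$, and to $0$ otherwise. Then $\E V^k/\e\to(-1)^k+8^{k-5}$ as $\e\to0$ for $k\ge2$, so any small $\e$ gives an example.
\end{remark}

\section{Proof of Theorems \ref{thm:cent} and \ref{thm:hilb}}

\subsection{Centred random variables}

For $4<p<5$, the fourth derivative of $|t|^p$ is not convex and the proof of Lemma \ref{lm:five} breaks down. We replace \eqref{eq:skew} by the condition
\begin{equation}\label{eq:log}
\E\big[X\log_+(|X|/s)\big]\ge0\qquad\text{for all }s>0,
\end{equation}
which is also invariant under positive scaling.

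\begin{lemma}\label{lm:log}
Let $4<p<5$. If $X,Y\in L_p$ are independent, centred and satisfy \eqref{eq:log}, then \eqref{eq:refl} holds.
\end{lemma}

\begin{proof}
Let $\Lambda=(x\frac{\dd}{\dd x}-1)^2$. Suppose that $F=O(1+|x|^p)$ is odd and $C^2$, with $\Lambda F\ge0$ on $(0,\infty)$. The function $t\mapsto e^{-t}F(e^t)$ has second derivative $e^{-t}(\Lambda F)(e^t)\ge0$ and tends to $F'(0)$ at $-\infty$. Therefore
\[
F(x)=F'(0)x+\int_0^\infty x\log_+(|x|/s)\,(\Lambda F)(s)\,\frac{\dd s}{s^2}.
\]
By Fubini's theorem, every such $F$ satisfies $\E F(X)\ge0$ and $\E F(Y)\ge0$.

The kernel $K(x,y)=|x+y|^p-|x-y|^p$ is $C^4$, symmetric, and odd in each variable. For $0<y<x$, the binomial series gives
\[
\Lambda_x\Lambda_yK(x,y)=2\sum_{k\text{ odd}}\binom pk(p-k-1)^2(k-1)^2x^{p-k}y^k.
\]
For odd $k$, the coefficient $\binom pk$ has an even number of negative factors, namely $(k-5)_+$. So the sum is nonnegative, and by symmetry and continuity $\Lambda_x\Lambda_yK\ge0$ on $(0,\infty)^2$.

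Apply the first paragraph to $y\mapsto\Lambda_xK(x,y)$. This gives $\E\Lambda_xK(x,Y)\ge0$ for every $x>0$. We may thus apply it again to $F(x)=\E K(x,Y)$, and obtain $\E K(X,Y)\ge0$.
\end{proof}

\begin{lemma}\label{lm:poisson}
For every $\lambda>0$, the variable $X=\xi_\lambda-\lambda$ satisfies \eqref{eq:log}.
\end{lemma}

\begin{proof}
Let $w_k=\mathbb P(\xi_\lambda=k)$ for $k\in\mathbb Z$. The identity
\begin{equation}\label{eq:tel}
(\lambda-k)w_k=\lambda(w_k-w_{k-1})
\end{equation}
gives $\E X\1_{\{X>y\}}=\lambda w_{\lfloor\lambda+y\rfloor}$ for all real $y$. So the expectation in \eqref{eq:log} equals
\[
I(s)=\int_s^\infty d(y)\,\frac{\dd y}y,\qquad d(y)=\lambda\big(w_{\lfloor\lambda+y\rfloor}-w_{\lfloor\lambda-y\rfloor}\big).
\]

\noindent\emph{Step I: where $d$ can be negative.}
Write $2\lambda=N+\tau$ with $N$ an integer and $0\le\tau<1$. Below, $m$ and $n$ always have the parity of $N$. Given $m\ge-1$, put $j=\frac{N-m}2$ and $k=\frac{N+m}2$. Then
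\begin{align*}
d&=\lambda(w_k-w_j)&&\text{on }\ \Delta_m=\big(\tfrac{m-\tau}2,\tfrac{m+\tau}2\big),\\
d&=\lambda(w_k-w_{j-1})&&\text{on }\ \Delta_m'=\big(\tfrac{m+\tau}2,\tfrac{m+2-\tau}2\big).
\end{align*}
We have $d\ge0$ on $\Delta_m'$. This is trivial if $j\le0$, and otherwise the AM--GM inequality gives $j(j+1)\cdots k\le(N/2)^{m+1}\le\lambda^{m+1}$. Also, $d\ge0$ on $\Delta_m$ if $m=0$ or $m>N$.

Thus $I$, which vanishes at infinity, can increase only on the intervals $\Delta_m$ with $1\le m\le N$, and it is monotone on each of them. Setting $I_m=I(\frac{m-\tau}2)$, we have $I_m\ge0$ for $m>N$, and it suffices to prove the same for $1\le m\le N$.

\smallskip
\noindent\emph{Step II: one block.}
Let $1\le m\le N$. The $m$ integers $i=j+1,\dots,k$ are symmetric about $\mu=\frac{N+1}2$, and $\sum_i(i-\mu)^2=m(m^2-1)/12$. Therefore
\[
\frac{w_k}{w_j}-1\ge\log\frac{w_k}{w_j}=-m\log\frac\mu\lambda-\frac12\sum_i\log\Big(1-\frac{(i-\mu)^2}{\mu^2}\Big)\ge-\frac{m(1-\tau)}{2\lambda}+\frac{m(m^2-1)}{6(N+1)^2}.
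\]
Let $\e_m=\frac{\lambda m(m^2-1)}{6(N+1)^2}$. Using \eqref{eq:tel} and $\lambda-j=\frac{m+\tau}2$, we get
\[
d\ge w_j\Big(\e_m-\frac{m(1-\tau)}2\Big)\ \text{ on }\Delta_m,\qquad d\ge w_j\Big(\e_m+\frac{(m+1)\tau}2\Big)\ \text{ on }\Delta_m'.
\]
The integral of $1/y$ over $\Delta_m$ is $2\operatorname{artanh}(\tau/m)$. By convexity of $1/y$, its integral is at least $\frac{2(1-\tau)}{m+1}$ over $\Delta'_m$ and at least $\frac2{m+1}$ over $\Delta_m\cup\Delta_m'$. Hence
\begin{equation}\label{eq:block}
I_m-I_{m+2}\ge w_j\Big(\frac{\lambda m(m-1)}{3(N+1)^2}-r_m\Big),\qquad r_m=(1-\tau)\sum_{i\ge1}\frac{\tau^{2i+1}}{(2i+1)m^{2i}}.
\end{equation}
Since $(1-\tau)\tau^l\le\frac1{el}$ for $l\ge1$, we have
\[
r_m\le\frac{\pi^2/8-1}{em^2}<\frac1{11m^2}.
\]

\noindent\emph{Step III: $2\le m\le N$.}
Sum \eqref{eq:block} over the indices $n=m,m+2,\dots,N$, and use $I_{N+2}\ge0$. For the negative terms, note that $w_{(N-n)/2}\le w_j$, as $j\le\lambda$. For the positive terms, use
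\[
n(n-1)\ge\frac{m(m-1)}{m+\tau}(n+\tau),\qquad\sum_n(n+\tau)w_{(N-n)/2}=2\lambda w_j,\qquad\frac{2\lambda}{m+\tau}\ge\frac{N+1}{m+1},
\]
where the identity follows from \eqref{eq:tel}. The result is
\begin{equation}\label{eq:tail}
I_m\ge w_j\Big(\frac{\lambda\,m(m-1)}{3(N+1)(m+1)}-\frac1{11}\sum_{i\ge0}\frac1{(m+2i)^2}\Big).
\end{equation}
Here $\frac\lambda{N+1}\ge\frac13$ and $\frac{m(m-1)}{m+1}\ge\frac23$, so the bracket is at least $\frac2{27}-\frac{\pi^2}{264}>0$.

\smallskip
\noindent\emph{Step IV: $m=1$.}
Now $N=2j+1$, and $I_1\ge I_3-w_jr_1$ by \eqref{eq:block}. If $j\ge1$, bound $I_3$ by \eqref{eq:tail}. As $\lambda w_{j-1}=jw_j$ and $w_{j-1}\le w_j$, we obtain
\[
I_1\ge w_j\Big(\frac j{4(j+1)}-\frac1{11}\sum_{i\ge0}\frac1{(2i+1)^2}\Big)\ge w_j\Big(\frac18-\frac{\pi^2}{88}\Big)>0.
\]
If $j=0$, then $\lambda=\frac{1+\tau}2\ge\sqrt\tau$, and $d=\lambda w_2$ on $\Delta_3\cup\Delta_3'$. So
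\[
I_3\ge\frac{\lambda w_2}2=\frac{\lambda^3w_0}4\ge\frac{\tau^{3/2}}4\,w_0,\qquad\text{while}\qquad r_1\le\frac{\tau^3}{3(1+\tau)}\le\frac{\tau^2}6.
\]
Again $I_1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cent} for $p>4$]
Take $J=1$. The hypothesis of Lemma \ref{lm:merge} holds by Lemma \ref{lm:five} if $p\ge5$, and by Lemmas \ref{lm:log} and \ref{lm:poisson} if $4<p<5$. With Lemma \ref{lm:pois}, we get $\cE=c^p\,\E|\xi_\lambda-\lambda|^p$, where $c^2\lambda=A^2$ and $c^p\lambda=B^p$. This is the stated formula.
\end{proof}

\begin{remark}
The theorems in \cite{P} also allow a fixed independent variable $X_0$ to be added both to the sum and to the extremal Gaussian or Poisson variable. That feature does not extend to the new ranges, as Taylor expansion for $x\to\infty$ shows. For $3<p<4$, take $X_0=x$ and a bounded centred $X$ with $\E X^3>0$. Then $\E|x+X|^p-\E|x+\|X\|_2Z|^p\sim\binom p3x^{p-3}\E X^3$ is unbounded. For $4<p<5$, let $X_0=\pm x$ with equal probabilities. The variables $\xi_1-1$ and $\xi_{1/2}-\xi'_{1/2}$ have equal second and fourth moments, and sixth moments $41$ and $31$. Since $\binom p6<0$, the second variable gives the larger value for large $x$.
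\end{remark}

\subsection{Random vectors}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Approximating each $X_j$ by conditional expectations, we may assume that the $X_j$ take finitely many values in $\R^d$. Let $G$ be a Gaussian vector, scaled so that $\E|\langle G,x\rangle|^p=\|x\|^p$ for all $x$.

For $p\le4$, apply Theorem \ref{thm:cent} to the $\langle G,X_j\rangle$ given $G$, and average over $G$. It remains to note that $\E_G(\sum_j\E_X\langle G,X_j\rangle^2)^{p/2}\le A^p$, by Minkowski's inequality in $L_{p/2}$.

For $p\ge5$, write the sum of the laws of the $X_j$, away from $0$, as $\sum_i\lambda_i\delta_{x_i}$. Let $N_i=\xi_{\lambda_i}-\lambda_i$ be independent, and put $\Psi(s)=\E|\sum_is_i^{1/p}N_i|^p$ for $s_i\ge0$. Theorem \ref{thm:utev} and Lemma \ref{lm:five} give
\[
\E\Big\|\sum_jX_j\Big\|^p\le\E\Big|\sum_i\langle G,x_i\rangle N_i\Big|^p\le\E_G\Psi\big((|\langle G,x_i\rangle|^p)_i\big).
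\]
We show that $\Psi$ is concave by Schechtman's argument \cite{S} (see also \cite{JT}). Put $t_i=s_i^{1/p}>0$ and $T=\sum t_iN_i$. For $i\ne k$, the mixed derivative $\Psi_{ik}$ is a positive multiple of
\[
\E\big[N_iN_k|T|^q\big]=\lambda_i\lambda_k\,\E\big[|T+t_i+t_k|^q-|T+t_i|^q-|T+t_k|^q+|T|^q\big]\ge0.
\]
As $\Psi$ is $1$-homogeneous, its Hessian form at a vector $v$ is $-\sum_{i<k}s_is_k\Psi_{ik}\,(v_i/s_i-v_k/s_k)^2\le0$. Jensen's inequality and Lemma \ref{lm:pois} now yield
\[
\E\Big\|\sum_jX_j\Big\|^p\le\E\Big|\sum_i\|x_i\|N_i\Big|^p\le Q_1(\R^*)=\cE.\qedhere
\]
\end{proof}

\section{Further directions}

The results on $\cE$ and $\cE_V^\pm$ cover every $p>2$. Two questions remain for $4<p<5$.

\subsection{Nonnegative mixing variables}
We do not know whether Theorem \ref{thm:mix}(iii) holds in this range for asymmetric $V$. The proof of Lemma \ref{lm:two} uses $P\ge0$ on both half-lines, and the proof of (iii) uses the convexity of $|x|^{p-4}$.

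\subsection{Hilbert spaces}
We have not proved Theorem \ref{thm:hilb} in this range. By Lemma \ref{lm:log}, it would suffice to verify \eqref{eq:log} for all positive linear combinations of independent centred Poisson variables.

\begin{thebibliography}{99}

\bibitem{vB} B. von Bahr, On the convergence of moments in the central limit theorem. Ann. Math. Statist. 36 (1965), 808--818.

\bibitem{BU} E. V. Bestsennaya, S. A. Utev, An exact upper bound for the even moment of sums of independent random variables. Sibirsk. Mat. Zh. 32 (1991), 171--173.

\bibitem{CET} G. Chasapis, A. Eskenazis, T. Tkocz, Sharp Rosenthal-type inequalities for mixtures and log-concave variables. arXiv:2203.04139.

\bibitem{FHJSZ} T. Figiel, P. Hitczenko, W. B. Johnson, G. Schechtman, J. Zinn, Extremal properties of Rademacher functions with applications to the Khintchine and Rosenthal inequalities. Trans. Amer. Math. Soc. 349 (1997), 997--1027.

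\bibitem{H} U. Haagerup, The best constants in the Khintchine inequality. Studia Math. 70 (1981), 231--283.

\bibitem{IS1} R. Ibragimov, Sh. Sharakhmetov, On an exact constant for the Rosenthal inequality. Teor. Veroyatnost. i Primenen. 42 (1997), 341--350.

\bibitem{IS2} R. Ibragimov, Sh. Sharakhmetov, The exact constant in the Rosenthal inequality for random variables with mean zero. Theory Probab. Appl. 46 (2002), 127--132.

\bibitem{JT} J. Jenkins, T. Tkocz, Complex Hanner's inequality for many functions. arXiv:2207.09122.

\bibitem{JSZ} W. B. Johnson, G. Schechtman, J. Zinn, Best constants in moment inequalities for linear combinations of independent and exchangeable random variables. Ann. Probab. 13 (1985), 234--253.

\bibitem{NO} B. Naimark, E. Ostrovsky, Exact constants in the Rosenthal moment inequalities for sums of independent centered random variables. arXiv:math/0411614.

\bibitem{P} I. Pinelis, Exact Rosenthal-type bounds. Ann. Probab. 43 (2015), 2511--2544.

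\bibitem{R} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. Israel J. Math. 8 (1970), 273--303.

\bibitem{S} G. Schechtman, Two remarks on $1$-unconditional basic sequences in $L_p$, $3\le p<\infty$. In: Geometric aspects of functional analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 251--254.

\bibitem{T} I. S. Tyurin, Some optimal bounds in the central limit theorem using zero biasing. Statist. Probab. Lett. 82 (2012), 514--518.

\bibitem{U} S. A. Utev, Extremal problems in moment inequalities. In: Limit theorems of probability theory, Trudy Inst. Mat. 5, Nauka, Novosibirsk, 1985, 56--75.

\end{thebibliography}

\end{document}
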